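\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\ZK}{\mathrm{ZK}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Almost-orthogonal Strichartz estimates by dispersion]{A dispersive proof of almost-orthogonal Strichartz estimates and their radial improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}


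\begin{document}

\begin{abstract}
We give a short proof of the Bessel-family Strichartz estimates of Ji, Xu and Zhang for the Kadomtsev--Petviashvili, Zakharov--Kuznetsov and radial Schr\"odinger equations. On each dyadic annulus the frequency-localized radial Schr\"odinger flow disperses at the rate $|t|^{-(d-1/2)}$, and distant annuli are almost orthogonal. The radial estimate therefore follows from the same dispersive principle as the other two, and we prove that principle by one interpolation. No trace formula, multilinear fractional integral or single-function Strichartz estimate is needed. The proof also enlarges the radial range of system exponents to $\beta\le 2q/(q+1)$, $\beta<p$, which is optimal except possibly for the value $\beta=p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $U(t)$ be the propagator of a linear dispersive equation on $\R^d$. A Strichartz estimate for a system $(f_j)_j$ of unit vectors in $L^2(\R^d)$ is an inequality
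\begin{equation}\label{eq:system}
 \Big\|\sum_j\lambda_j|U(t)f_j|^2\Big\|_{L^p_tL^q_x}\lesssim\norm{\lambda}_{\ell^\beta},
\end{equation}
where the norm is taken over $\R\times\R^d$. For $\beta=1$ it is equivalent to the single-function estimate in $L^{2p}_tL^{2q}_x$. The question is how far orthogonality allows the system exponent $\beta$ to grow.

For orthonormal systems, the theory begins with Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}. Regular data and other equations were treated in \cite{BHLNS,BLN}. Nguyen \cite{Nguyen}, Hoshiya \cite{Hoshiya} and Feng--Mondal--Song--Wu \cite{FMSW} derived \eqref{eq:system} from abstract dispersive bounds. Critical cases were recently settled by Hadama--Toyoshima \cite{HT} and Gong--Hadama--Toyoshima \cite{GHT}.

Ji, Xu and Zhang \cite{JXZ} proved \eqref{eq:system} for Bessel families and three models. Their principal result concerns radial Schr\"odinger waves, for which $(p,q)$ may lie beyond the classical admissible line. To prove it, they decompose the radial extension operator, expand a Schatten norm of order $2d+1$ by an operator-valued trace formula, and apply a $(2d+1)$-linear weighted fractional integral inequality. They then interpolate with the single-function theorem of Guo--Wang \cite{GW} and Ke \cite{Ke}.

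The aim of this paper is to replace that argument by a kernel bound. The kernel of the radial flow at unit frequency decays no faster than $|t|^{-d/2}$, which is too slow. However, when both of its spatial variables lie in the same dyadic annulus, it decays like $|t|^{-(d-1/2)}$, uniformly in the annulus. This is exactly the rate that corresponds to the radial admissible line. It only remains to add up the annuli.

\subsection{Basic definitions}

We write $\norm{A}_{\Sch^\alpha}$ for the $\ell^\alpha$ norm of the singular values of an operator $A$, and $\norm A_{\Sch^\infty}$ for its operator norm. A prime denotes the conjugate exponent. Implicit constants depend only on the dimension, the exponents and the cutoff $\chi$ below.

\begin{definition}
A sequence $f=(f_j)_j$ of unit vectors in a Hilbert space $H$ is a \emph{Bessel family} if $\|\sum_jc_jf_j\|^2\le C\sum_j|c_j|^2$ for some $C$ and all finitely supported $(c_j)_j$. The least such $C$ is denoted by $C_B(f)$.
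\end{definition}

Taking adjoints gives the equivalent inequality
\begin{equation}\label{eq:bessel}
 \sum_j|\ip{g}{f_j}|^2\le C_B(f)\norm g^2,\qquad g\in H.
\end{equation}

The propagators $U_{\KP}(t)$, $U_{\ZK}(t)$ and $U_S(t)$ are the Fourier multipliers $e^{it\Phi(\zeta)}$ with the respective phases
\[
 \Phi_{\KP}=\zeta_1^3\pm\zeta_2^2/\zeta_1\quad(d=2),\qquad
 \Phi_{\ZK}=\zeta_1|\zeta|^2,\qquad
 \Phi_S=-|\zeta|^2.
\]
Fix $\chi\in C_c^\infty((1/2,2))$ with $0\le\chi\le1$, and let $P_N$ be the multiplier $\chi(|\zeta|/N)$. The space of radial functions in $L^2(\R^d)$ is denoted by $L^2_{\rad}(\R^d)$.

\subsection{Main results}

Put $\beta(q)=2q/(q+1)$, with $\beta(\infty)=2$. For $h\ge1/2$ and $1\le p,q\le\infty$, we call $(p,q,\beta)$ \emph{$h$-admissible} if
\begin{equation}\label{eq:adm}
 \frac1p=\frac h{q'},\qquad 1\le\beta\le\beta(q),\qquad\beta<p.
\end{equation}
These conditions force $p>1$ and $\beta<2$. For $h>1/2$ we have $\beta(q)<p$ exactly when $q<(2h+1)/(2h-1)$. In the next three theorems, $\lambda\in\ell^\beta$ and $N>0$ are arbitrary.

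\begin{theorem}[KP]\label{thm:KP}
If $(p,q,\beta)$ is $1$-admissible and $f$ is a Bessel family in $L^2(\R^2)$, then
\[
 \Big\|\sum_j\lambda_j|U_{\KP}(t)f_j|^2\Big\|_{L^p_tL^q_x}
 \lesssim C_B(f)^{1-1/\beta}\norm\lambda_{\ell^\beta}.
\]
\end{theorem}

\begin{theorem}[ZK]\label{thm:ZK}
Let $f$ be a Bessel family in $L^2(\R^d)$.

\emph{(i)} If $d=2$ and $(p,q,\beta)$ is $\frac23$-admissible, then
\[
 \Big\|\sum_j\lambda_j|U_{\ZK}(t)f_j|^2\Big\|_{L^p_tL^q_x}
 \lesssim C_B(f)^{1-1/\beta}\norm\lambda_{\ell^\beta}.
\]

\emph{(ii)} If $d\ge3$ and $(p,q,\beta)$ is $1$-admissible, then
\[
 \Big\|\sum_j\lambda_j|U_{\ZK}(t)P_Nf_j|^2\Big\|_{L^p_tL^q_x}
 \lesssim C_B(f)^{1-1/\beta}N^{(d-3)(1-1/q)}\norm\lambda_{\ell^\beta}.
\]
\end{theorem}

\begin{theorem}[Radial Schr\"odinger]\label{thm:radial}
Let $d\ge2$ and let $(p,q,\beta)$ be $(d-\frac12)$-admissible. Explicitly, let $\beta\ge1$ and
\[
 \frac1p+\frac{2d-1}{2q}=d-\frac12,\qquad
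 \begin{cases}
 \beta\le\beta(q),&1\le q<\frac d{d-1},\\[1ex]
 \beta<p,&\frac d{d-1}\le q<\frac{2d-1}{2d-3}.
 \end{cases}
\]
Then every Bessel family $f$ in $L^2_{\rad}(\R^d)$ satisfies
\begin{equation}\label{eq:radial}
 \Big\|\sum_j\lambda_j|U_S(t)P_Nf_j|^2\Big\|_{L^p_tL^q_x}
 \lesssim C_B(f)^{1-1/\beta}N^{-(d-1)(1-1/q)}\norm\lambda_{\ell^\beta}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison]
These statements contain \cite[Theorems 1.4, 1.6 and 1.9]{JXZ}. The ranges in Theorems \ref{thm:KP} and \ref{thm:ZK}(ii) are the same as there. So is the range in Theorem \ref{thm:ZK}(i) for $q\le7$. For $q>7$, the condition $\beta<p$ replaces the stronger condition $\beta<q/(q-3)$ (or $\beta=1$, if $q=\infty$).

In the radial case, let $q_*=(2d+1)/(2d-1)$, which is less than $d/(d-1)$. The range in \cite{JXZ} is $\beta\le\beta(q)$ for $q\le q_*$, and $\beta<2p/(p+1)$ for $q>q_*$. In the latter case $1<p<q$, so that $2p/(p+1)<\min\{p,\beta(q)\}$. Thus Theorem \ref{thm:radial} is strictly stronger for every $q>q_*$.
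\end{remark}

\begin{remark}[Sharpness]
By \cite[Proposition 4.5]{JXZ}, both $\beta\le\beta(q)$ and $\beta\le p$ are necessary for \eqref{eq:radial}. Hence Theorem \ref{thm:radial} is sharp for $q<d/(d-1)$. For larger $q$ it leaves undecided only the value $\beta=p$. This answers, up to that value, the question in \cite[Remark 1.10]{JXZ}. No result of \cite{JXZ} is used in our proofs.
\end{remark}

\subsection{Classical results and earlier ideas}\label{sec:classical}

Apart from the Riesz--Thorin theorem, H\"older's inequality in Schatten classes and van der Corput's lemma, the radial proof uses three textbook facts.

The first is the Hardy--Littlewood--Sobolev inequality: for $1<a<\infty$ and $g_1,g_2\ge0$,
\begin{equation}\label{eq:HLS}
 \iint_{\R^2}\frac{g_1(t)g_2(s)}{|t-s|^{1/a}}\,dt\,ds
 \lesssim\norm{g_1}_{L^{(2a)'}}\norm{g_2}_{L^{(2a)'}}.
\end{equation}

The second is the three-lines theorem in Schatten classes \cite[Theorem 2.9]{Simon}. Let $T_z$ be an entire family of compact operators, bounded on the strip $0\le\operatorname{Re}z\le1$. Suppose that $\norm{T_z}_{\Sch^{\alpha_j}}\le M_j$ on $\operatorname{Re}z=j$ for $j=0,1$, where $1\le\alpha_j\le\infty$. Then for $0\le\theta\le1$,
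\begin{equation}\label{eq:three}
 \norm{T_\theta}_{\Sch^\alpha}\le M_0^{1-\theta}M_1^\theta,
 \qquad\frac1\alpha=\frac{1-\theta}{\alpha_0}+\frac\theta{\alpha_1}.
\end{equation}

The third is the form of the Fourier transform of the sphere \cite[Theorem 1.2.1]{Sogge}: for $v\ge0$ and all $n\ge0$,
\begin{equation}\label{eq:sphere}
 \varphi(v):=\int_{\mathbb S^{d-1}}e^{iv\omega_1}\,d\omega=\sum_\pm e^{\pm iv}a_\pm(v),
 \qquad|a_\pm^{(n)}(v)|\lesssim_n(1+v)^{-\frac{d-1}2-n}.
\end{equation}

Several ideas below are borrowed. Schatten duality, and the insertion of a complex power of $t-s$ into the kernel, come from Frank--Sabin \cite{FS}. The use of Jensen's inequality in Lemma \ref{lem:duality} is standard in frame theory; see \cite{HKZ}. The conclusion of Proposition \ref{prop:dispersive} is known in most of its range \cite{FS,Nguyen,Hoshiya,FMSW}, and \cite{HT} proves more for $h>1$. Its case $h=1/2$, $q=\infty$ was obtained for the Schr\"odinger equation in \cite{GHT} by another method. Our choice of interpolation endpoints gives the whole range at once, with no Hilbert transform and no separate single-function estimate. Finally, dyadic annuli, and their summation by an off-diagonal gain, belong to the single-function radial theory of Shao \cite{Shao}, Guo--Wang \cite{GW}, Ke \cite{Ke} and Cho--Lee \cite{CL}. What we add is to treat each annulus as a dispersive system of order $d-1/2$ and to carry out the summation in Schatten classes.

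\subsection{Organization of the paper}

Section \ref{sec:abstract} passes from a dispersive bound to Bessel-family estimates. Section \ref{sec:KPZK} deduces Theorems \ref{thm:KP} and \ref{thm:ZK}. Section \ref{sec:radial}, which does not depend on Section \ref{sec:KPZK}, proves Theorem \ref{thm:radial}.

\section{Schatten bounds and dispersion for Bessel families}\label{sec:abstract}

\subsection{Duality and interpolation}

A \emph{step function} is a finite linear combination of indicators of sets $I\times Q$, where $I\subset\R$ and $Q\subset\R^d$ are bounded and measurable. We identify functions with multiplication operators on $L^2(\R^{1+d})$, and kernels with integral operators. For $1\le p,q\le\infty$ put
\[
 \norm W_{p,q}=\norm W_{L^{2p'}_tL^{2q'}_x}.
\]
Let $T$ map $L^2$ functions of bounded support into $L^2_{\mathrm{loc}}(\R^{1+d})$. For $1\le\beta\le2$, let $[T]_{p,q,\beta}\in[0,\infty]$ be the least $C$ such that
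\[
 \norm{W_1TW_2}_{\Sch^{\beta'}}\le C\norm{W_1}_{p,q}\norm{W_2}_{p,q}
\]
for all step functions $W_1,W_2$. This quantity is nondecreasing in $\beta$. The $\Sch^2$ norm of an operator is the $L^2$ norm of its kernel, so every bounded kernel $K$ satisfies
\begin{equation}\label{eq:sup}
 [K]_{\infty,\infty,2}\le\norm K_{L^\infty}.
\end{equation}

By a \emph{flow} $E$ we mean a strongly continuous family of contractions $E(t):H\to L^2(\R^d)$, $t\in\R$. We write $Ef(t,x)=(E(t)f)(x)$. If $W$ is a step function, then $WE:H\to L^2(\R^{1+d})$ is bounded. For two flows, set
\[
 E_1E_2^*F(t)=\int_\R E_1(t)E_2(s)^*F(s)\,ds,
\]
so that $W_1E_1E_2^*W_2=(W_1E_1)(\overline{W_2}E_2)^*$. H\"older's inequality and the identity $\norm X_{\Sch^{2\beta'}}^2=\norm{XX^*}_{\Sch^{\beta'}}$ give
\begin{equation}\label{eq:CS}
 [E_1E_2^*]_{p,q,\beta}^2\le[E_1E_1^*]_{p,q,\beta}\,[E_2E_2^*]_{p,q,\beta}.
\end{equation}

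\begin{lemma}\label{lem:duality}
Let $E$ be a flow and $f$ a Bessel family in $H$. If $p,q>1$ and $1\le\beta\le2$, then
\begin{equation}\label{eq:duality}
 \Big\|\sum_j\lambda_j|Ef_j|^2\Big\|_{L^p_tL^q_x}
 \le[EE^*]_{p,q,\beta}\,C_B(f)^{1-1/\beta}\norm\lambda_{\ell^\beta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\lambda_j\ge0$ and $[EE^*]_{p,q,\beta}<\infty$. For a step function $V\ge0$, put $X=V^{1/2}E$ and $A=X^*X$. Then
\[
 \iint V\sum_j\lambda_j|Ef_j|^2\,dx\,dt=\sum_j\lambda_j\ip{Af_j}{f_j},
\]
and $\norm A_{\Sch^{\beta'}}=\norm{XX^*}_{\Sch^{\beta'}}\le[EE^*]_{p,q,\beta}\norm V_{L^{p'}_tL^{q'}_x}$. We claim that
\[
 \big\|(\ip{Af_j}{f_j})_j\big\|_{\ell^{\beta'}}\le C_B(f)^{1/\beta'}\norm A_{\Sch^{\beta'}}.
\]
For $\beta=1$ this is clear. For $\beta>1$ the operator $A\ge0$ is compact; let $\mu_n$ be its nonzero eigenvalues and $e_n$ orthonormal eigenvectors. As $\sum_n|\ip{e_n}{f_j}|^2\le1$, Jensen's inequality and \eqref{eq:bessel} yield
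\[
 \sum_j\ip{Af_j}{f_j}^{\beta'}\le\sum_n\mu_n^{\beta'}\sum_j|\ip{e_n}{f_j}|^2
 \le C_B(f)\norm A_{\Sch^{\beta'}}^{\beta'}.
\]
The claim and H\"older's inequality give \eqref{eq:duality} tested against $V$. Since $p',q'<\infty$, step functions are dense in $L^{p'}_tL^{q'}_x$. Fatou's lemma extends the bound to all $V\ge0$ in that space, and duality finishes the proof.
\end{proof}

For $q=1$ the only admissible triple is $(\infty,1,1)$. There the left side of \eqref{eq:duality} is at most $\norm\lambda_{\ell^1}$, because each $E(t)$ is a contraction. This proves all three theorems for $q=1$, so from now on we take $q>1$.

The next lemma is Stein's interpolation theorem in our notation.

\begin{lemma}\label{lem:interp}
Let $0\le\theta<1$, $p,q>1$ and
\[
 \Big(\frac1p,\frac1q,\frac1\beta\Big)
 =(1-\theta)\Big(\frac1{p_0},\frac1{q_0},\frac1{\beta_0}\Big)
 +\theta\Big(\frac1{p_1},\frac1{q_1},\frac1{\beta_1}\Big).
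\]
Let $K_z$ be an entire $L^\infty$-valued family of kernels, bounded on $0\le\operatorname{Re}z\le1$. If $[K_z]_{p_j,q_j,\beta_j}\le M_j$ on $\operatorname{Re}z=j$ for $j=0,1$, then $[K_\theta]_{p,q,\beta}\le M_0^{1-\theta}M_1^\theta$.
\end{lemma}

\begin{proof}
Given a step function $W$ with $\norm W_{p,q}=1$, let $w(t)=\norm{W(t)}_{L^{2q'}_x}$. Define
\[
 W^{(z)}=\frac W{|W|}\,w^{\,p'\left(\frac{1-z}{p_0'}+\frac z{p_1'}\right)}
 \Big(\frac{|W|}w\Big)^{q'\left(\frac{1-z}{q_0'}+\frac z{q_1'}\right)}
\]
where $W\ne0$, and $W^{(z)}=0$ elsewhere. These are step functions, $W^{(\theta)}=W$, and $\|W^{(z)}\|_{p_j,q_j}=1$ on $\operatorname{Re}z=j$. Apply \eqref{eq:three} to the Hilbert--Schmidt operators $W_1^{(z)}K_zW_2^{(z)}$.
\end{proof}

\subsection{From dispersion to Schatten bounds}

\begin{proposition}\label{prop:dispersive}
Let $E$ be a flow and $h\ge1/2$. Suppose that for $t\ne s$ the operator $E(t)E(s)^*$ is given on $L^1\cap L^2$ by a jointly measurable kernel with
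\[
 |K(t,x;s,y)|\le B|t-s|^{-h}.
\]
If $(p,q,\beta)$ is $h$-admissible and $q>1$, then $[EE^*]_{p,q,\beta}\lesssim B^{1/q'}$.
\end{proposition}

\begin{proof}
\emph{Step 1. The analytic family.} Set
\[
 \theta=2-\frac2\beta\in[0,1),\qquad p_0=\frac p\beta,\qquad q_0=(1-\theta)q.
\]
The condition $\beta<p$ says that $p_0>1$, and the condition $\beta\le\beta(q)$ says that $q_0\ge1$. Also $p_0<\infty$, as $q>1$. Since $1/\beta=1-\theta/2$, the exponent relation of Lemma \ref{lem:interp} holds with the endpoints
\[
 (p_0,q_0,1)\qquad\text{and}\qquad(2p_0,\infty,2).
\]
For $\varepsilon>0$ define
\[
 K_z=\one_{\{\varepsilon<|t-s|<1/\varepsilon\}}|t-s|^{c(z)}K,\qquad
 c(z)=(1-z)\Big(\frac h{q_0'}-\frac1{p_0}\Big)+z\Big(h-\frac1{2p_0}\Big).
\]
Then $c(\theta)=h/q'-1/p=0$. The constants below do not depend on $\varepsilon$ or on $\operatorname{Im}z$.

\emph{Step 2. The line $\operatorname{Re}z=0$.} By the Riesz--Thorin theorem, $E(t)E(s)^*$ maps $L^{(2q_0)'}$ to $L^{2q_0}$ with norm at most $(B|t-s|^{-h})^{1/q_0'}$. Hence, for $F_1,F_2\in L^2(\R^{1+d})$,
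\begin{align*}
 |\ip{W_1K_zW_2F_2}{F_1}|
 &\le B^{1/q_0'}\iint\frac{\norm{W_1F_1(t)}_{L^{(2q_0)'}_x}\norm{W_2F_2(s)}_{L^{(2q_0)'}_x}}{|t-s|^{1/p_0}}\,dt\,ds\\
 &\lesssim B^{1/q_0'}\prod_{i=1,2}\norm{W_iF_i}_{L^{(2p_0)'}_tL^{(2q_0)'}_x}
 \le B^{1/q_0'}\prod_{i=1,2}\norm{W_i}_{p_0,q_0}\norm{F_i}_{L^2}.
\end{align*}
Here we used \eqref{eq:HLS}, and then H\"older's inequality with $\frac1{(2a)'}=\frac1{2a'}+\frac12$. Thus $[K_z]_{p_0,q_0,1}\lesssim B^{1/q_0'}$.

\emph{Step 3. The line $\operatorname{Re}z=1$.} Here $|K_z|^2\le B^2|t-s|^{-1/p_0}$. The same case of \eqref{eq:HLS} gives
\[
 \norm{W_1K_zW_2}_{\Sch^2}^2
 \le B^2\iint\frac{\norm{W_1(t)}_{L^2_x}^2\norm{W_2(s)}_{L^2_x}^2}{|t-s|^{1/p_0}}\,dt\,ds
 \lesssim B^2\norm{W_1}_{2p_0,\infty}^2\norm{W_2}_{2p_0,\infty}^2.
\]
Thus $[K_z]_{2p_0,\infty,2}\lesssim B$.

\emph{Step 4. Conclusion.} Lemma \ref{lem:interp} gives $[K_\theta]_{p,q,\beta}\lesssim B^{(1-\theta)/q_0'+\theta}=B^{1/q'}$. Fix $W_1,W_2$. Since $\norm{E(t)E(s)^*}\le1$, for small $\varepsilon$ the operator $W_1(EE^*-K_\theta)W_2$ has norm at most $2\varepsilon\norm{W_1}_{L^\infty}\norm{W_2}_{L^\infty}$. Schatten norms are lower semicontinuous under convergence in operator norm, so we may let $\varepsilon\to0$.
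\end{proof}

\section{The KP and ZK equations}\label{sec:KPZK}

We quote the same published dispersive bounds as \cite{JXZ}.

\begin{lemma}\label{lem:known}
For $t\ne0$, the following operators are convolutions with functions bounded in modulus by a constant times the stated quantity:
\[
 \begin{array}{lll}
 U_{\KP}(t),&d=2:&|t|^{-1},\\[.5ex]
 U_{\ZK}(t),&d=2:&|t|^{-2/3},\\[.5ex]
 U_{\ZK}(t)P_N^2,&d\ge3:&N^{d-3}|t|^{-1}.
 \end{array}
\]
\end{lemma}

For the first bound, see \cite[Lemma 4]{MST} and the proof of \cite[Theorem 3.1]{Hadac}. The second is \cite[(2.1)--(2.2)]{LPS}. The third is \cite[Lemma 3.2]{LR} when $N=1$, and the substitution $\zeta\mapsto N\zeta$ supplies the factor $N^d\cdot N^{-3}$. The first two kernels are rescalings of their values at $t=\pm1$ and the third is continuous, so all are jointly measurable.

\begin{proof}[Proof of Theorems \ref{thm:KP} and \ref{thm:ZK}]
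Take $E(t)$ to be $U_{\KP}(t)$, $U_{\ZK}(t)$ or $U_{\ZK}(t)P_N$. By Lemma \ref{lem:known}, Proposition \ref{prop:dispersive} applies with $h=1,\frac23,1$ and $B\sim1,1,N^{d-3}$, respectively. Now use Lemma \ref{lem:duality}.
\end{proof}

\section{The radial Schr\"odinger equation}\label{sec:radial}

In this section $d\ge2$, $h=d-\frac12$, and $E(t)$ is the restriction of $U_S(t)P_1$ to $H=L^2_{\rad}(\R^d)$.

\subsection{The radial Schatten estimate and the kernel on annuli}

\begin{theorem}\label{thm:schatten}
If $(p,q,\beta)$ is $h$-admissible and $q>1$, then $[EE^*]_{p,q,\beta}<\infty$.
\end{theorem}

For $k\ge0$, let $\one_k$ be the indicator of $\{x:2^k\le1+|x|<2^{k+1}\}$, and let $E_k$ be the flow $\one_kE$.

\begin{lemma}\label{lem:kernel}
The operators $E_k(t)E_l(s)^*$ have bounded, jointly measurable kernels $K_{kl}$. Uniformly in $k,l\ge0$,
\begin{align}
 |K_{kk}|&\lesssim_\sigma2^{k(\sigma-h)}|t-s|^{-\sigma}&&\text{for every }\sigma\ge1/2,\label{eq:diag}\\
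 |K_{kl}|&\lesssim2^{-\frac{k+l}2h}\,2^{-\frac{|k-l|}4}&&\text{if }|k-l|\ge2.\label{eq:offdiag}
\end{align}
\end{lemma}

\begin{proof}
Put $\tau=t-s$. We have $E(t)E(s)^*=U_S(\tau)P_1^2\Pi$, where $\Pi$, the orthogonal projection onto $L^2_{\rad}$, is averaging over spheres. In polar coordinates, the kernel of this operator is
\[
 c_d\int_{1/2}^2e^{-i\tau\rho^2}\varphi(\rho|x|)\varphi(\rho|y|)\chi(\rho)^2\rho^{d-1}\,d\rho.
\]
By \eqref{eq:sphere}, $K_{kl}$ is therefore $2^{-\frac{k+l}2(d-1)}\one_k(x)\one_l(y)$ times a sum of four integrals
\[
 I=\int e^{i(r\rho-\tau\rho^2)}b(\rho)\,d\rho,\qquad r=\pm|x|\pm|y|.
\]
The amplitudes $b$ are supported in $[1/2,2]$, and each of their derivatives is bounded uniformly in $x,y,k,l$. In particular, $|I|\lesssim1$.

Van der Corput's lemma \cite[Chapter VIII, \S1]{Stein} gives $|I|\lesssim|\tau|^{-1/2}$. If $|r|\ge8|\tau|$ or $|\tau|\ge2|r|$, the derivative $r-2\tau\rho$ of the phase has modulus at least $\frac12\max\{|r|,|\tau|\}$. Integration by parts then gives $|I|\lesssim_\sigma\max\{|r|,|\tau|\}^{-\sigma}$ for every $\sigma\ge0$. Consequently,
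\begin{equation}\label{eq:I}
 |I|\lesssim\max\{|r|,|\tau|\}^{-1/2}\ \text{ always},\qquad
 |I|\lesssim_\sigma|\tau|^{-\sigma}\ \text{ if }|\tau|\ge2|r|.
\end{equation}

If $k=l$, then $|r|\le2^{k+2}$. Use the first bound in \eqref{eq:I} when $|\tau|\le2^{k+3}$, and the second otherwise. In both cases $|I|\lesssim_\sigma2^{k(\sigma-1/2)}|\tau|^{-\sigma}$, which is \eqref{eq:diag}.

If $|k-l|\ge2$, then $|r|\ge\big||x|-|y|\big|\ge2^{\max\{k,l\}-1}$. So $|I|\lesssim2^{-\max\{k,l\}/2}=2^{-\frac{k+l}4}2^{-\frac{|k-l|}4}$, which is \eqref{eq:offdiag}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:schatten}}

\begin{proof}
Since $\min\{p,\beta(q)\}>1$, monotonicity in $\beta$ lets us assume that $\beta>1$.

\emph{Step 1. Bounds from single annuli.} Let $(p_0,q_0,\beta_0)$ be $\sigma$-admissible for some $\sigma\ge1/2$, with $q_0>1$. By \eqref{eq:diag}, Proposition \ref{prop:dispersive} applies to the flow $E_k$ with decay rate $\sigma$ and $B\sim2^{k(\sigma-h)}$. As $\sigma/q_0'=1/p_0$, inequality \eqref{eq:CS} then gives
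\begin{equation}\label{eq:block}
 [E_kE_l^*]_{p_0,q_0,\beta_0}\lesssim2^{\frac{k+l}2\left(\frac1{p_0}-\frac h{q_0'}\right)},\qquad k,l\ge0.
\end{equation}

\emph{Step 2. Almost orthogonality of the annuli.} We show that for some $\theta>0$,
\begin{equation}\label{eq:gain}
 [E_kE_l^*]_{p,q,\beta}\lesssim2^{-\theta|k-l|/4},\qquad k,l\ge0.
\end{equation}
For $|k-l|\le1$, this is \eqref{eq:block} with $(p_0,q_0,\beta_0)=(p,q,\beta)$. For $|k-l|\ge2$, define $(p_0,q_0,\beta_0)$ by
\[
 \Big(\frac1p,\frac1q,\frac1\beta\Big)
 =(1-\theta)\Big(\frac1{p_0},\frac1{q_0},\frac1{\beta_0}\Big)+\theta\Big(0,0,\frac12\Big).
\]
Fix $\theta>0$ so small that $q_0>1$, $1<\beta_0<p_0$ and $\sigma:=q_0'/p_0>1/2$. This is possible because these inequalities hold at $\theta=0$. The condition $\beta\le\beta(q)$ reads $2/\beta-1\ge1/q$. Passing to $(q_0,\beta_0)$ divides both sides by $1-\theta$, so $\beta_0\le\beta(q_0)$. Hence $(p_0,q_0,\beta_0)$ is $\sigma$-admissible.

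Apply Lemma \ref{lem:interp} to the constant family $K_z=K_{kl}$. At one endpoint use \eqref{eq:block}, and at the other use \eqref{eq:sup} and \eqref{eq:offdiag}. The resulting exponent of $2^{(k+l)/2}$ is
\[
 (1-\theta)\Big(\frac1{p_0}-\frac h{q_0'}\Big)-\theta h=\frac1p-\frac h{q'}=0,
\]
and what remains is \eqref{eq:gain}.

\emph{Step 3. Summation.} Let $W$ be a step function and $w_k(t)=\norm{\one_kW(t)}_{L^{2q'}_x}$. We have $\beta<p$ and $\beta\le\beta(q)\le q$, so $\beta'\ge\max\{p',q'\}$. Minkowski's inequality and the inclusion $\ell^{2q'}\subset\ell^{2\beta'}$ give
\begin{equation}\label{eq:mink}
 \Big(\sum_k\norm{\one_kW}_{p,q}^{2\beta'}\Big)^{1/(2\beta')}
 =\norm{w_k}_{\ell^{2\beta'}_kL^{2p'}_t}
 \le\norm{w_k}_{L^{2p'}_t\ell^{2q'}_k}=\norm W_{p,q}.
\end{equation}
Now write $W_1EE^*W_2=\sum_{m\in\Z}T_m$, where
\[
 T_m=\sum_{l-k=m}(\one_kW_1)E_kE_l^*(\one_lW_2).
\]
All these sums are finite. The summands of $T_m$ have mutually orthogonal ranges, and so do their adjoints. Thus the $\beta'$-th powers of their $\Sch^{\beta'}$ norms add. By \eqref{eq:gain}, the Cauchy--Schwarz inequality and \eqref{eq:mink},
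\begin{align*}
 \norm{T_m}_{\Sch^{\beta'}}
 &\lesssim2^{-\theta|m|/4}\Big(\sum_{l-k=m}\norm{\one_kW_1}_{p,q}^{\beta'}\norm{\one_lW_2}_{p,q}^{\beta'}\Big)^{1/\beta'}\\
 &\le2^{-\theta|m|/4}\norm{W_1}_{p,q}\norm{W_2}_{p,q}.
\end{align*}
Summing over $m$ proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:radial}}

\begin{proof}
For $N=1$, combine Theorem \ref{thm:schatten} with Lemma \ref{lem:duality}. For general $N$, the functions $g_j(x)=N^{-d/2}f_j(x/N)$ form a radial Bessel family with $C_B(g)=C_B(f)$, and
\[
 U_S(t)P_Nf_j(x)=N^{d/2}\,Eg_j(N^2t,Nx).
\]
The left side of \eqref{eq:radial} therefore equals $N^{d-2/p-d/q}$ times the corresponding quantity for $g$ at frequency one. Since $2/p=(2d-1)(1-1/q)$, this exponent is $-(d-1)(1-1/q)$.
\end{proof}

\end{document}
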